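\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Hilbert's tenth problem for diagonal cubic inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that no algorithm decides whether a system of diagonal cubic inequalities with coefficients in $\Q(\sqrt{2})$ has a solution in positive integers. Any irrational number can take the place of $\sqrt{2}$, and every recursively enumerable set is represented by an inhomogeneous system of this kind. For systems of diagonal cubic equations it is proved that the smallest integer solution admits no elementary bound. The proofs use primitive divisors in an elliptic divisibility sequence in place of the conjectural solution of B\"uchi's problem for cubes.
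\end{abstract}

\maketitle

\section{Introduction}

Completing work of Davis, Putnam and Robinson, Matiyasevich \cite{Mat} proved that no algorithm decides whether a polynomial equation has a solution in integers. B\"uchi asked whether this remains true for systems of diagonal equations
\begin{equation} \label{eq}
a_{i1}x_1^k+\cdots+a_{iN}x_N^k=b_i \qquad (1 \le i \le r)
\end{equation}
with integer coefficients and $k=2$. He showed that it does if every sufficiently long sequence of squares with constant second difference $2$ consists of squares of consecutive integers (see \cite{Lip}). Vojta \cite{Voj} deduced this last statement from the Bombieri--Lang conjecture, and an unconditional proof has been announced by Xiao \cite{Xiao}.

Pheidas and Vidaux \cite{PV05} posed the problem for $k \ge 3$ and reduced it to an analogous statement about sequences of $k$th powers. That statement is known for polynomials and function fields in characteristic zero \cite{PV08, Pas11}. Over $\Z$, Pasten \cite{Pas13} has derived it from a conjecture of Vojta, but it is open for every $k \ge 3$. For recent work on decision problems with power predicates and few variables, see \cite{Bac}.

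Since the work of Davenport and Heilbronn \cite{DH}, diagonal equations have been studied alongside diagonal inequalities with real coefficients. In degree $3$ these are the systems
\begin{equation} \label{ineq}
\left| \lambda_{i1}x_1^3+\cdots+\lambda_{iN}x_N^3 \right| <1 \qquad (1 \le i \le r).
\end{equation}
The circle method produces solutions when $N$ is large compared with $r$ and the coefficients satisfy suitable hypotheses \cite{BC, Fre}. Undecidability for (\ref{eq}) with $k=3$ would imply undecidability for (\ref{ineq}), so the latter follows from Vojta's conjecture. To our knowledge this was the only available route to it. We give an unconditional proof.

\begin{thm} \label{main}
Let $\theta$ be an irrational real number. There is no algorithm which decides whether a system (\ref{ineq}) with coefficients in $\Q+\Q\theta$ has a solution in positive integers. Moreover, this holds for certain fixed values of $r$ and $N$, independent of $\theta$.
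\end{thm}

Here a coefficient $a+b\theta$ is given to the algorithm as the pair $(a,b)$. Taking $\theta=\sqrt{2}$ shows that the problem is undecidable for real algebraic coefficients.

The proof uses the elliptic curve $X^3+Y^3=9Z^3$, which has rank $1$. A primitive divisor theorem of Everest, Ingram and Stevens \cite{EIS} allows us to express, by linear equations between cubes, multiplication of an integer by the value of $(X/Z)^3$ at a variable rational point. These values are dense in $\R$, and the inequalities are used to compare them with integers. The idea of approximating integers by coordinates of points on a curve of rank $1$ is due to Poonen \cite{Poo}, who applied it to general polynomial equations over large subrings of $\Q$.

\subsection{Recursively enumerable sets}

Theorem \ref{main} is a consequence of the following analogue of Matiyasevich's representation theorem.

\begin{thm} \label{re}
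Let $\mathcal{A} \subset \Z$ be recursively enumerable. There exist $r,N \ge 1$ and integers $a_{ij}$, $b_{ij}$, $c_i$, $d_i$ with the following property. For every irrational $\theta$, an integer $n$ belongs to $\mathcal{A}$ if and only if the system
\begin{equation} \label{rep}
\Bigl| \sum_{j=1}^N (a_{ij}+b_{ij}\theta)x_j^3-c_i-d_in \Bigr|<1 \qquad (1 \le i \le r)
\end{equation}
has a solution in integers.
\end{thm}

\begin{cor} \label{beatty}
For every irrational $\theta$, the positive existential theory of $\Z$ with $0$, $1$, addition, the function $n \mapsto \lfloor \theta n \rfloor$ and a predicate for the cubes is undecidable.
\end{cor}

If the cubes are omitted and $\theta$ is quadratic then even the full first order theory is decidable, by a theorem of Hieronymi \cite{Hie}.

\subsection{Diagonal cubic equations}

Our argument needs $\theta$ to be irrational, and it does not settle the problem of Pheidas and Vidaux for equations. For $k=3$, undecidability of (\ref{eq}) is equivalent to the assertion that no computable function of a soluble system bounds its smallest solution. We prove this assertion with ``elementary'' in place of ``computable''. Put $T(0)=1$ and $T(h+1)=2^{T(h)}$.

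\begin{thm} \label{tower}
There is an absolute constant $C$ such that for every $h \ge 1$ there is a system (\ref{eq}) with $k=3$, with $r,N \le Ch$ and with $|a_{ij}|,|b_i| \le C$, which has an integer solution and all of whose integer solutions satisfy
\[
\max_j |x_j| \ge T(h).
\]
\end{thm}

Theorems \ref{main} and \ref{re} and Corollary \ref{beatty} are proved in Section \ref{pf}, and Theorem \ref{tower} in Section \ref{eqs}.

\section{An elliptic divisibility sequence} \label{eds}

See \cite{AEC} for background on elliptic curves. Let $E$ be the curve
\[
X^3+Y^3=9Z^3
\]
with identity $O=(1:-1:0)$. It has good reduction away from $3$.

\begin{thm}[Selmer] \label{sel}
The group $E(\Q)$ is infinite cyclic, generated by $P=(2:1:1)$.
\end{thm}

\begin{proof}
See the tables in \cite{Sel}, or curve 243A1 in \cite{Cre}.
\end{proof}

For $n \ne 0$ write $nP=(X_n:Y_n:W_n)$ with coprime integer coordinates and $W_n>0$. Since $9$ is cube-free, the coordinates are pairwise coprime. Negation exchanges $X$ and $Y$, so $W_{-n}=W_n$. We have $W_1=1$ and
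\begin{equation} \label{small}
2P=(-17:20:7), \qquad 3P=(919:-271:438).
\end{equation}
Put
\[
s_n=\frac{X_n^3}{W_n^3}, \qquad \textrm{so that} \qquad 9-s_n=\frac{Y_n^3}{W_n^3}.
\]
The map $(X:Y:Z) \mapsto (-XY/Z^2,X^3/Z^3)$ is an isogeny from $E$ to the curve $y^2-9y=x^3$, and it sends $P$ to $(-2,8)$. Hence $W_n^2$ is the denominator of the $x$-coordinate of $n(-2,8)$. In other words, $(W_n)$ is an elliptic divisibility sequence.

\begin{lem} \label{std}
Let $m$ and $n$ be non-zero integers.
\begin{enumerate}[(i)]
\item We have $\gcd(W_m,W_n)=W_{\gcd(m,n)}$.
\item If an odd prime $p$ divides $W_m$ then $\ord_p(W_{mn})=\ord_p(W_m)+\ord_p(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
These hold for every elliptic divisibility sequence; see \cite{Sil88} or Lemma 2.1 in \cite{Rey}.
\end{proof}

\begin{thm}[Everest, Ingram and Stevens] \label{prim}
For every $n>1$ there is a prime which divides $W_n$ but none of $W_1,\ldots,W_{n-1}$.
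\end{thm}

\begin{proof}
This is the main theorem of \cite{EIS}, which applies to any non-torsion rational point on $X^3+Y^3=DZ^3$ with $D$ cube-free.
\end{proof}

We shall only use indices in the set
\[
I=\{ n \in \Z : n \equiv 1 \bmod 6 \}.
\]

\begin{lem} \label{supp}
Let $m,n \in I$.
\begin{enumerate}[(i)]
\item The term $W_m$ is coprime to $6X_nY_n$.
\item If $W_m \mid W_n$ then $m \mid n$. If $W_m=W_n$ then $m=n$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{std}, $W_m$ is coprime to $W_3=438$, and so to $6$. Suppose that a prime $p \ge 5$ divides both $W_m$ and $X_nY_n$. The points of $E$ with $XYZ=0$ are its flexes, so $nP$ reduces modulo $p$ to a point of order dividing $3$. Thus $p \mid W_{3n}$. Since $\gcd(m,3n)$ divides $n$, Lemma \ref{std} gives $p \mid W_n$. This contradicts $\gcd(W_n,X_nY_n)=1$ and proves (i).

If $W_m \mid W_n$ then $W_{|m|}=W_{\gcd(m,n)}$, so $\gcd(m,n)=|m|$ by Theorem \ref{prim}. If $W_m=W_n$ it follows that $m=\pm n$, and $-n \notin I$.
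\end{proof}

The set $I$ can be recognized modulo $5$.

\begin{lem} \label{five}
If $n \in I$ then $5 \nmid W_n$ and $s_n \equiv 3 \bmod 5$. Conversely, let $u,v$ be integers such that $u$, $v$ and $9u-v$ are cubes, $5 \nmid u$ and $v \equiv 3u \bmod 5$. Then $v/u=s_n$ for some $n \in I$.
\end{lem}

\begin{proof}
Cubing permutes $\mathbb{F}_5$, so $E(\mathbb{F}_5)$ has $6$ elements. By (\ref{small}) the reduction of $P$ has order $6$. Hence $nP \equiv P \bmod 5$ exactly when $n \in I$, and the first claim follows because $s_1=8$.

For the converse write $u=Z^3$, $v=X^3$ and $9u-v=Y^3$. Modulo $5$ we have $X^3 \equiv 8Z^3$ and $Y^3 \equiv Z^3$, so $(X:Y:Z) \equiv (2:1:1)$. By Theorem \ref{sel}, $(X:Y:Z)=nP$ with $n \in I$.
\end{proof}

\begin{lem} \label{real} The following hold.
\begin{enumerate}[(i)]
\item For every integer $q \ne 0$, the numbers $s_n$ with $n \equiv 1 \bmod 6q$ are dense in $\R$.
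\item If $|n|$ is sufficiently large then $W_n \ge 2^{|n|}$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $(X:Y:Z) \mapsto (X^3:Z^3)$ is a homeomorphism from $E(\R)$ to $\mathbb{P}^1(\R)$. So $E(\R)$ is a circle group, and in such a group every coset of an infinite subgroup is dense. This proves (i).

Since $X_n+Y_n$ is a non-zero integer,
\[
\tfrac{3}{4}\max(X_n^2,Y_n^2) \le X_n^2-X_nY_n+Y_n^2 \le 9W_n^3.
\]
So the logarithmic height of $nP$ is at most $\frac{3}{2}\log W_n+O(1)$. This height is asymptotic to a positive multiple of $n^2$ (see Chapter VIII of \cite{AEC}), which gives (ii).
\end{proof}

\section{Linear equations between cubes} \label{lin}

By a \emph{system} we mean a finite list of conditions on integer variables, each of one of the following types:
\begin{enumerate}[(a)]
\item a linear equation, not necessarily homogeneous, with integer coefficients;
\item the condition that a variable is a cube;
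\item the condition $|u+v\theta|<1$ on two variables $u$ and $v$.
\end{enumerate}

\begin{defn}
A subset of $\Z^d$ is \emph{$\theta$-diagonal} if it is the projection, onto $d$ of the variables, of the set of solutions of a system. It is \emph{diagonal} if the system can be chosen with no conditions of type (c).
\end{defn}

We use the same words for relations. Both classes are closed under conjunction, existential quantification and substitution of linear polynomials with integer coefficients. In particular, linear congruences to a fixed modulus are diagonal. Conditions of type (c) are not needed until Section \ref{pf}.

\begin{rem} \label{cubes} \rm
Every integer $u$ is a sum of five cubes: if $u^3-u=6l$ then
\[
u=u^3+(-l-1)^3+(1-l)^3+l^3+l^3.
\]
In a system, replace each variable which is required to be a cube by the cube of a new unknown, and each other variable by a sum of five such cubes. The conditions of type (b) disappear and the others become diagonal cubic equations and inequalities. Solubility is unaffected.
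\end{rem}

\subsection{Geometric progressions}

For $n \in I$ define the primitive vector
\[
\bw_n=W_n^{24}(1,s_n,s_n^2,\ldots,s_n^8)=(W_n^{24},W_n^{21}X_n^3,\ldots,X_n^{24}) \in \Z^9.
\]
By Lemma \ref{supp} the numbers $s_n$ with $n \in I$ are distinct. So, by Vandermonde's determinant, any nine of the $\bw_n$ are linearly independent.

\begin{defn}
A \emph{code} for $n \in I$ is a vector $t^3\bw_n$, where $t$ is an integer with $t \equiv 1 \bmod 5$. If $\bg$ is a code for $n$ then we write $s(\bg)=s_n$.
\end{defn}

\begin{prop} \label{code}
The set of all codes is diagonal.
\end{prop}

\begin{proof}
Let $A$ be the set of pairs of integers $(u,v)$ such that $u$, $v$ and $9u-v$ are cubes. We claim that $\bg=(g_0,\ldots,g_8) \in \Z^9$ is a code if and only if
\begin{align}
g_j &\equiv 3^j \bmod 5 && (0 \le j \le 8), \label{c1} \\
(g_j,g_{j+1}) &\in A && (0 \le j \le 7), \label{c2} \\
(9g_j-g_{j+1},9g_{j+1}-g_{j+2}) &\in A && (0 \le j \le 6). \label{c3}
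\end{align}

Let $\bg$ be a code for $n$. Lemma \ref{five} gives $W_n^{24} \equiv 1$ and $s_n \equiv 3 \bmod 5$, so (\ref{c1}) holds. Each pair in (\ref{c2}) and (\ref{c3}) is the cube of an integer times $(W_n^3,X_n^3)$, so lies in $A$.

Conversely, assume the three conditions and fix $j$ with $0 \le j \le 6$. Note that $9g_j-g_{j+1} \equiv 3^j$ and $9g_{j+1}-g_{j+2} \equiv 3^{j+1} \bmod 5$. By Lemma \ref{five} there are $a,b,c \in I$ with
\[
\frac{g_{j+1}}{g_j}=s_a, \qquad \frac{g_{j+2}}{g_{j+1}}=s_b, \qquad \frac{9g_{j+1}-g_{j+2}}{9g_j-g_{j+1}}=s_c.
\]
Therefore
\begin{equation} \label{key}
s_c(9-s_a)=s_a(9-s_b).
\end{equation}
Taking cube roots and clearing denominators gives
\[
X_cY_aW_b=X_aY_bW_c.
\]
By Lemma \ref{supp}(i), each of $W_b$ and $W_c$ divides the other. So $b=c$ by Lemma \ref{supp}(ii), and (\ref{key}) becomes $s_a=s_b$.

Thus $\bg$ is a geometric progression with ratio $s_n$ for some $n \in I$. As $\bw_n$ is primitive, $\bg$ is an integer multiple of $\bw_n$. Since $g_0$ and $W_n^{24}$ are cubes congruent to $1$ modulo $5$, the multiplier is $t^3$ with $t \equiv 1 \bmod 5$.
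\end{proof}

\subsection{Multiplication by $s_n$}

Put $(\gamma_1,\ldots,\gamma_6)=(1,-2,1,-1,2,-1)$.

\begin{lem} \label{war}
Let $t,q,u \in \Z$ with $q>0$. There are integers $t_1,\ldots,t_6$, all congruent to $t$ modulo $q$, such that $\sum \gamma_it_i^3=6q^3u$.
\end{lem}

\begin{proof}
Apply the identity $(z+q)^3-2z^3+(z-q)^3=6q^2z$ with $z=t+qu$ and with $z=t$, and subtract.
\end{proof}

\begin{prop} \label{mult}
The set of $(\bg,a,b)$ such that $\bg$ is a code, $a,b \in \Z$ and $b=s(\bg)a$ is diagonal.
\end{prop}

\begin{proof}
For codes $\bg=t^3\bw_n$ and $\bg'=t'^3\bw_{n'}$ write $\bg \sim \bg'$ if there are codes $\bh_1,\ldots,\bh_6$ with
\begin{equation} \label{sim}
\bg-\bg'=5\sum_{i=1}^6 \gamma_i\bh_i.
\end{equation}
This relation is diagonal by Proposition \ref{code}. It implies that $n=n'$. Indeed, at most eight of the vectors $\bw_m$ occur in (\ref{sim}) and they are linearly independent; if $n \ne n'$ then comparing coefficients of $\bw_n$ gives $5 \mid t^3$, which is false. In the other direction, suppose that $n=n'$ and $t \equiv t' \bmod q$, where $q=3750$. Then $t^3-t'^3=5 \cdot 6 \cdot 5^3u$ for some $u \in \Z$. Lemma \ref{war}, applied to the class of $1$ modulo $5$, shows that $\bg \sim \bg'$.

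Next let $\bg=t^3\bw_n$ be a code and let $\bv \in \Z^9$. We claim that $\bv \in \Z\bw_n$ if and only if there are codes $\bg_1,\ldots,\bg_6$ with
\[
\bg \sim \bg_i \quad (1 \le i \le 6) \qquad \textrm{and} \qquad 6q^3\bv=\sum_{i=1}^6 \gamma_i\bg_i.
\]
These conditions make $\bv$ a rational multiple of $\bw_n$, hence an integer multiple. Conversely, if $\bv=u\bw_n$ then take $\bg_i=t_i^3\bw_n$, with $t_i \equiv t \bmod q$ given by Lemma \ref{war}. So the relation $\bv \in \Z\bw_n$ between $\bg$ and $\bv$ is diagonal.

Finally, if $\bv=u\bw_n$ and $\bv'=u'\bw_n$ then
\[
(v_0+v_7',v_1+v_8')=(uW_n^{21}+u'X_n^{21})(W_n^3,X_n^3).
\]
Since $W_n$ and $X_n$ are coprime, these pairs run through all integer multiples of $(W_n^3,X_n^3)$ as $u$ and $u'$ vary. Those multiples are exactly the pairs $(a,b) \in \Z^2$ with $b=s_na$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{re}} \label{pf}

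Let $\theta$ be irrational and put $R=\Z+\Z\theta$. We identify $u+v\theta \in R$ with $(u,v) \in \Z^2$, so that a condition of type (c) says that an element of $R$ has absolute value less than $1$. Applying Proposition \ref{mult} to each coordinate shows that the relation
\[
\bg \textrm{ is a code}, \quad \xi,\eta \in R, \quad \eta=s(\bg)\xi
\]
is diagonal. So in a system we may require that $s(\bg)\xi \in R$ and then use this element in further conditions. Recall that $DR$ is dense in $\R$ for every non-zero integer $D$.

For a given $\epsilon \in R$ the product $s_n\epsilon$ need not lie in $R$. The next lemma shows that its size can still be controlled.

\begin{lem} \label{size}
The set of $(\bg,\epsilon)$ such that $\bg$ is a code, $\epsilon \in R$ and
\begin{equation} \label{wt}
(1+s(\bg)^2)|\epsilon|<1
\end{equation}
is $\theta$-diagonal, by a system which does not depend on $\theta$.
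\end{lem}

\begin{proof}
Let $\bg$ be a code for $n$ and put $s=s_n$. We show that (\ref{wt}) holds if and only if there are codes $\bg_1,\bg_2$ and elements $\zeta_1,\zeta_2,\epsilon_1,\epsilon_2 \in R$ such that $\epsilon=\epsilon_1+\epsilon_2$ and, for $i=1,2$ and $\rho_i=s(\bg_i)$,
\begin{gather}
s\zeta_i, \ s^2\zeta_i, \ \rho_i\zeta_i, \ \rho_i\epsilon_i \in R, \label{in} \\
|\zeta_i+s^2\zeta_i|<1, \qquad |\rho_i\zeta_i-2|<1, \qquad |2\rho_i\epsilon_i|<1. \label{three}
\end{gather}

Assume these conditions. The first two inequalities give $|\rho_i\zeta_i|>1>(1+s^2)|\zeta_i|$, so $|\rho_i|>1+s^2$. The third then gives $(1+s^2)|\epsilon_i|<1/2$, and (\ref{wt}) follows.

Conversely, assume (\ref{wt}). The real numbers $\rho$ with $\rho>1+s^2$ and $\rho|\epsilon|<1$ form a non-empty open interval $J$. By Lemma \ref{real} there is $n_1 \in I$ with $s_{n_1} \in J$, and then $n_2 \equiv 1 \bmod 6n_1$ with $s_{n_2} \in J$. Let $\bg_i$ be a code for $n_i$ and put $D_i=W_{n_i}^3$. Since $\gcd(n_1,n_2)=1$, Lemma \ref{std} gives $\gcd(D_1,D_2)=1$.

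Choose $\zeta_i \in W_n^6D_iR$ with
\[
\frac{1}{\rho_i}<\zeta_i<\min\Bigl(\frac{3}{\rho_i},\frac{1}{1+s^2}\Bigr).
\]
By the Chinese remainder theorem, the elements $\epsilon_1 \in D_1R$ for which $\epsilon_2=\epsilon-\epsilon_1$ lies in $D_2R$ form a coset of $D_1D_2R$. So they are dense in $\R$. Since $\rho_i|\epsilon|<1$, we can take $\epsilon_1$ so close to $\epsilon/2$ that $|2\rho_i\epsilon_i|<1$ for $i=1,2$. Then (\ref{in}) and (\ref{three}) hold.
\end{proof}

\begin{prop} \label{square}
The set $\{(x,y) \in \Z^2 : y=x^2\}$ is $\theta$-diagonal, by a system which does not depend on $\theta$.
\end{prop}

\begin{proof}
Consider the following condition on $(x,y)$. There are a code $\bg$ and an element $\xi \in R$ such that, with $s=s(\bg)$ and $K=1+s^2$, the numbers $s\xi$ and $s^2\xi$ lie in $R$ and
\[
e_0=\xi-1, \qquad e_1=s\xi-x, \qquad e_2=s^2\xi-y
\]
satisfy
\begin{equation} \label{err}
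K|10e_j|<1 \qquad (j=0,1,2).
\end{equation}
By Proposition \ref{mult} and Lemma \ref{size} this condition is $\theta$-diagonal, by a system independent of $\theta$.

Suppose that it holds. Then
\[
|x-s|=|se_0-e_1|<\frac{1+|s|}{10K} \le \frac{\sqrt{2K}}{10K}<\frac{1}{7\sqrt{K}},
\]
and so
\[
|x^2-s^2| \le |x-s|(2|s|+|x-s|)<\frac{2}{7}+\frac{1}{49}.
\]
Also $|y-s^2|=|s^2e_0-e_2|<1/10$. Hence the integer $y-x^2$ has absolute value less than $1$ and must vanish.

Conversely, let $y=x^2$. Regarded as conditions on $(s,\xi) \in \R^2$, the inequalities (\ref{err}) define an open set containing $(x,1)$. By Lemma \ref{real} this set contains a point $(s_n,1)$ with $n \in I$. It then contains a point $(s_n,\xi)$ with $\xi \in W_n^6R$, and for such $\xi$ both $s_n\xi$ and $s_n^2\xi$ lie in $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{re}]
Since $2xy=(x+y)^2-x^2-y^2$, Proposition \ref{square} shows that the relation $z=xy$ is $\theta$-diagonal. By \cite{Mat} there is a polynomial $F$ with integer coefficients such that $n \in \mathcal{A}$ exactly when $F(n,z_1,\ldots,z_l)=0$ has an integer solution. With further variables, $F(z_0,z_1,\ldots,z_l)=0$ can be written as a conjunction of linear equations and equations of the form $z=xy$. So there is a system, independent of $\theta$, whose solutions project onto $\mathcal{A}$ in the variable $z_0$.

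Add the equation $z_0=n$ and apply Remark \ref{cubes}. A polynomial $L$ with integer coefficients vanishes at an integer point exactly when $|L|<1$ there. Rewriting each equation in this way gives inequalities of the form (\ref{rep}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{re} to a recursively enumerable set $\mathcal{A}$ which is not recursive. For $n \in \Z$ and $(\delta_1,\ldots,\delta_N) \in \{-1,0,1\}^N$ consider the inequalities
\[
\bigl|\tfrac{1}{2}x_0^3\bigr|<1, \qquad
\Bigl| \sum_{j=1}^N \delta_j(a_{ij}+b_{ij}\theta)x_j^3-(c_i+d_in)x_0^3 \Bigr|<1 \quad (1 \le i \le r)
\]
in positive integers $x_0,\ldots,x_N$. They have the form (\ref{ineq}), and the first forces $x_0=1$. So $n \in \mathcal{A}$ if and only if they are soluble for at least one of the $3^N$ choices of the $\delta_j$. An algorithm for (\ref{ineq}) with $r+1$ inequalities in $N+1$ unknowns would therefore decide membership of $\mathcal{A}$.
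\end{proof}

\begin{proof}[Proof of Corollary \ref{beatty}]
For integers $u$ and $v$ we have $|u+v\theta|<1$ if and only if $u+\lfloor v\theta \rfloor=0$ or $-u+\lfloor -v\theta \rfloor=0$. So the solubility of (\ref{rep}) is expressed by a positive existential sentence which can be computed from $n$. Take $\mathcal{A}$ as in the previous proof.
\end{proof}

\begin{rem} \rm
The degree is used through the infinitude of $E(\Q)$. For $k \ge 4$ every curve $aX^k+bY^k=cZ^k$ with $abc \ne 0$ has finitely many rational points, by Faltings' theorem, so the construction of Section \ref{lin} has no direct analogue.
\end{rem}

\section{The equations $\sum a_{ij}x_j^3=b_i$} \label{eqs}

We return to systems with no conditions of type (c). The first lemma is the elliptic form of the property of Fibonacci numbers used in \cite{Mat}.

\begin{lem} \label{index}
Let $m,n \in I$. If $W_m^2 \mid W_n$ then $W_m \mid n$. For every $m \in I$ there is $n \in I$ with $W_m^2 \mid W_n$.
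\end{lem}

\begin{proof}
By Lemma \ref{supp}, $W_m$ is coprime to $6$, and $W_m^2 \mid W_n$ implies $m \mid n$. When $m \mid n$, Lemma \ref{std}(ii) shows that $W_m^2 \mid W_n$ is equivalent to $W_m \mid n/m$. This proves the first claim. For the second take $n=\pm mW_m$, with the sign chosen so that $n \in I$.
\end{proof}

\begin{lem} \label{div}
The set of pairs $(\bg,\bg')$ such that $\bg$ is a code for some $m$, $\bg'$ is a code for some $n$ and $W_m^2 \mid W_n$ is diagonal.
\end{lem}

\begin{proof}
By Proposition \ref{mult} it suffices to show that $W_m^2 \mid W_n$ if and only if there are integers $a,b$ with
\[
b=s_na, \qquad s_ma \in \Z, \qquad s_m^2a \in \Z, \qquad s_m(b-1) \in \Z.
\]
These conditions say that $(a,b)=u(W_n^3,X_n^3)$ for some $u \in \Z$ with
\[
W_m^6 \mid uW_n^3 \qquad \textrm{and} \qquad uX_n^3 \equiv 1 \bmod W_m^3.
\]
The congruence makes $u$ coprime to $W_m$, so they imply that $W_m^2 \mid W_n$. Conversely, the congruence has a solution $u$ by Lemma \ref{supp}(i), and if $W_m^2 \mid W_n$ then the divisibility holds for every $u$.
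\end{proof}

\begin{proof}[Proof of Theorem \ref{tower}]
By Lemma \ref{real} we can fix a positive $n_0 \in I$ such that $W_n \ge 2^{|n|}$ whenever $|n| \ge n_0$. Consider the system which states that $\bg_0=\bw_{n_0}$ and that each of the pairs $(\bg_0,\bg_1),\ldots,(\bg_{h-1},\bg_h)$ lies in the set of Lemma \ref{div}. It consists of nine fixed equations and $h$ copies of a fixed system. So Remark \ref{cubes} turns it into $O(h)$ diagonal cubic equations in $O(h)$ unknowns, with coefficients bounded independently of $h$. These equations are soluble by Lemma \ref{index}.

Take any solution and let $\bg_i$ be a code for $n_i$. If $|n_i| \ge n_0$ then Lemma \ref{index} gives
\[
|n_{i+1}| \ge W_{n_i} \ge 2^{|n_i|}.
\]
By induction $|n_i| \ge \max(n_0,T(i))$ for $0 \le i \le h$. The first coordinate of $\bg_h$ is required by (\ref{c2}) to be a cube, so it equals $x_j^3$ for one of the unknowns $x_j$. Since $\bg_h=t^3\bw_{n_h}$ with $t \ne 0$, we get
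\[
|x_j| \ge W_{n_h}^8 \ge 2^{|n_h|} \ge T(h). \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bac} P. Bacik, J. Nieuwveld, J. Ouaknine, M. Vahanwala, M. Venkatesh and E. R. Wieser, \emph{On variable-bounded non-linear expansions of Presburger arithmetic}, arXiv:2605.16985.

\bibitem{BC} J. Br\"udern and R. J. Cook, \emph{On simultaneous diagonal equations and inequalities}, Acta Arith. \textbf{62} (1992), 125--149.

\bibitem{Cre} J. E. Cremona, \emph{Algorithms for modular elliptic curves}, second ed., Cambridge University Press, 1997.

\bibitem{DH} H. Davenport and H. Heilbronn, \emph{On indefinite quadratic forms in five variables}, J. London Math. Soc. \textbf{21} (1946), 185--193.

\bibitem{EIS} G. Everest, P. Ingram and S. Stevens, \emph{Primitive divisors on twists of Fermat's cubic}, LMS J. Comput. Math. \textbf{12} (2009), 54--81.

\bibitem{Fre} D. E. Freeman, \emph{Systems of diagonal Diophantine inequalities}, Trans. Amer. Math. Soc. \textbf{355} (2003), 2675--2713.

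\bibitem{Hie} P. Hieronymi, \emph{When is scalar multiplication decidable?}, Ann. Pure Appl. Logic \textbf{170} (2019), 1162--1175.

\bibitem{Lip} L. Lipshitz, \emph{Quadratic forms, the five square problem, and Diophantine equations}, The collected works of J. Richard B\"uchi, Springer, 1990, pp.~677--680.

\bibitem{Mat} Yu. V. Matiyasevich, \emph{The Diophantineness of enumerable sets}, Dokl. Akad. Nauk SSSR \textbf{191} (1970), 279--282.

\bibitem{Pas11} H. Pasten, \emph{Representation of powers by polynomials over function fields and a problem of Logic}, arXiv:1107.4019.

\bibitem{Pas13} H. Pasten, \emph{Powerful values of polynomials and a conjecture of Vojta}, J. Number Theory \textbf{133} (2013), 2964--2998.

\bibitem{PV05} T. Pheidas and X. Vidaux, \emph{Extensions of B\"uchi's problem: questions of decidability for addition and $k$th powers}, Fund. Math. \textbf{185} (2005), 171--194.

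\bibitem{PV08} T. Pheidas and X. Vidaux, \emph{The analogue of B\"uchi's problem for cubes in rings of polynomials}, Pacific J. Math. \textbf{238} (2008), 349--366.

\bibitem{Poo} B. Poonen, \emph{Hilbert's tenth problem and Mazur's conjecture for large subrings of $\Q$}, J. Amer. Math. Soc. \textbf{16} (2003), 981--990.

\bibitem{Rey} J. Reynolds, \emph{Perfect powers in elliptic divisibility sequences}, J. Number Theory \textbf{132} (2012), 998--1015.

\bibitem{Sel} E. S. Selmer, \emph{The Diophantine equation $ax^3+by^3+cz^3=0$}, Acta Math. \textbf{85} (1951), 203--362.

\bibitem{Sil88} J. H. Silverman, \emph{Wieferich's criterion and the $abc$-conjecture}, J. Number Theory \textbf{30} (1988), 226--237.

\bibitem{AEC} J. H. Silverman, \emph{The arithmetic of elliptic curves}, second ed., Graduate Texts in Mathematics 106, Springer, 2009.

\bibitem{Voj} P. Vojta, \emph{Diagonal quadratic forms and Hilbert's tenth problem}, Contemp. Math. \textbf{270} (2000), 261--274.

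\bibitem{Xiao} S. Y. Xiao, \emph{Hilbert's tenth problem for systems of diagonal quadratic forms, and B\"uchi's problem}, arXiv:2412.16740.

\end{thebibliography}
\end{document}
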